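\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\aE}{\overline{\mathbb{E}}}
\newcommand{\aP}{\overline{\mathbb{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\RLQF}{\mathrm{RLQF}}
\newcommand{\link}[1]{\;\overset{#1}{\text{------}}\;}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{{\bf Longest-queue-first scheduling for large-scale switches:\\
MaxWeight does not have optimal queue-size scaling}}
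\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $n\times n$ input-queued switch, longest-queue-first scheduling becomes the MaxWeight policy, and its randomized version serves the heaviest of $d$ sampled schedules. Shah, Tsitsiklis and Zhong asked in 2011 whether the mean total queue length under MaxWeight at load $\rho$ is $O(n/(1-\rho))$, up to logarithmic factors. We show that it is not. For every $n$ and every $\rho\in[1/2,1)$ we construct independent Bernoulli traffic under which MaxWeight, with any tie-breaking rule, holds $\Omega(n\min\{n,(1-\rho)^{-1}\}^2)$ packets on average. At $\rho=1-1/n$ the worst case is therefore $\Theta(n^3)$, and the classical Lyapunov bound is tight. On the same traffic, a policy that never inspects a queue holds $O(n^2)$ packets.

The same example reverses the trade-off between performance and complexity known for a single server: raising the number of samples from one to a large constant multiplies the mean queue length by a factor of order $n$. We also show that, for a suitable tie-breaking rule, MaxWeight holds $\Theta(n^2)$ packets at a fixed load.
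\end{abstract}

\section{Introduction}

A scheduler in charge of many buffers must decide how much effort to spend on each decision. The usual reference point is the rule that serves the longest queue. This rule needs no knowledge of the arrival rates, and cheaper rules are commonly judged by how well they imitate it. For a single server this view is well supported. Dieker and Suk \cite{DS} show that serving the longest of $d$ sampled buffers gives an average queue length of order $1/d$ in a large system, so that more effort buys shorter queues.

In routers and data-center networks, many buffers are served at once and compete for ports. The standard model is the input-queued switch. There the counterpart of longest-queue-first is MaxWeight, which serves the compatible set of buffers with the largest total queue length. For an $n\times n$ switch at load $\rho$, a quadratic Lyapunov function bounds the mean total queue length under MaxWeight by $n^2/(1-\rho)$, while in the worst case no policy does better than order $n/(1-\rho)$. Shah, Tsitsiklis and Zhong \cite{STZ11} posed the problem of closing this gap. They asked whether the lower order is attained, up to logarithmic factors, either by MaxWeight or by an optimal policy.

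This paper answers the question about MaxWeight in the negative. The exponent of $n$ in the bound $n^2/(1-\rho)$ cannot be reduced.

\paragraph{Our model.}
There is one buffer for each pair of an input and an output, and the buffers receive independent Bernoulli arrivals. In each time slot the scheduler serves a matching of inputs to outputs. The weight of a matching is the total length of its queues. We study MaxWeight, which serves a heaviest matching, and randomized longest-queue-first, which samples $d$ matchings from a fixed distribution and serves the heaviest of them.

\paragraph{Related works.}
Randomized longest-queue-first scheduling for a single server is analyzed by Alanyali and Dashouk \cite{AD} for fixed $d$, and in \cite{DS} for growing $d$. MaxWeight is due to Tassiulas and Ephremides \cite{TE}, and McKeown et al.\ \cite{MMAW} prove that it stabilizes the switch at every load below one.

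The known evidence on its queue lengths has been favorable. Maguluri and Srikant \cite{MS} prove that MaxWeight has the optimal order in the heavy-traffic limit with all ports saturated. For uniform traffic their result covers $1-\rho=O(n^{-a})$ with $a>4$. Jhunjhunwala and Maguluri \cite{JM} obtain the same heavy-traffic behavior for cheaper policies, including the heaviest of $d$ sampled matchings under uniform traffic. To our knowledge, no earlier lower bound for MaxWeight in this model exceeds the order $n/(1-\rho)$.

A second line of work designs other policies. Neely, Modiano and Cheng \cite{NMC} obtain $O(n\log n/(1-\rho)^2)$ by batching. Shah, Walton and Zhong \cite{SWZ} obtain $O(n/(1-\rho)+n^3)$ by emulating a product-form network. The case $\rho=1-1/n$, where these bounds and the Lyapunov bound are all at least cubic, has become the test case. For uniform traffic the exponent there was lowered to $5/2$ in \cite{STZ16}, to $7/3$ by Xu and Zhong \cite{XZ}, and to any number above $2$ by Ameen and Wang \cite{AW}.

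Several ingredients of our examples have precedents. Traffic that is spread over many short queues receives little weight, and this causes instability of MaxWeight in flow-level and multihop models \cite{VBS,BDW}. A buffer can starve because its two ports are free at different times, as in the example of \cite{MMAW} for maximum size matching. Evenly spaced binary sequences with prescribed frequencies often cannot be interleaved; see Altman, Gaujal and Hordijk \cite{AGH}. Finally, we use the drift of the squared distance to a subspace, in the manner of Eryilmaz and Srikant \cite{ES}.

\paragraph{Our contributions.}
Our main result is a lower bound of order $n\min\{n,(1-\rho)^{-1}\}^2$ for MaxWeight, valid for every tie-breaking rule. It exceeds $n/(1-\rho)$ by a power of $n$ whenever $1-\rho=n^{-\gamma}$ with $0<\gamma<2$. In the test case $\rho=1-1/n$ it matches the Lyapunov bound up to a constant. The traffic is easy to schedule: a policy that ignores the queue lengths keeps the total at order $n/(1-\rho)$.

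The cubic lower bound also holds for randomized longest-queue-first with a suitable sampling distribution, as soon as $d$ exceeds an absolute constant. With the same distribution, $d=1$ is optimal up to a constant factor.

The proof rests on a new mechanism. A long path of nearly saturated ports is served in an almost periodic pattern, and changing this pattern costs weight proportional to the length of the path. We attach two such paths, with incompatible frequencies, to a group of ports that can carry its load only if the patterns agree. The order $n^2$ buffers in that group must then grow to average length of order $n$.

A separate construction treats loads that do not depend on $n$. It gives a tight lower bound of order $n^2$ for one particular tie-breaking rule.

\paragraph{Outline of this paper.}
Section~\ref{sec:model} defines the switch and the policies. Section~\ref{sec:results} states the theorems, and Section~\ref{sec:discussion} explains the mechanism and its meaning for the choice of $d$. The proofs are in Section~\ref{sec:proofs}. Two standard lemmas are proved in Appendix~\ref{sec:appendix}.

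\section{Model and notation}\label{sec:model}

The switch has $n$ inputs and $n$ outputs, together called \emph{ports}. A \emph{buffer} $e$ is an edge between an input and an output. A \emph{schedule} is a matching, which we identify with its indicator vector. Let $Q_e(t)$ be the number of packets in buffer $e$ at the start of slot $t=0,1,\dots$, with $Q(0)=0$. In slot $t$ the policy chooses a schedule $\sigma(t)$, and
\[
Q(t+1)=Q(t)-s(t)+A(t),\qquad s_e(t)=\sigma_e(t)\,\ind\{Q_e(t)>0\}.
\]
The arrivals $A_e(t)$ are Bernoulli with mean $\lambda_e$. They are independent of one another and of everything that precedes them, including $\sigma(t)$. Buffers with $\lambda_e=0$ stay empty, and we ignore them. We write $\cF_t$ for the history before the policy makes its random draws in slot $t$.

The load of a port is the sum of the rates of its buffers. The \emph{load} $\rho$ of the switch is the largest load of a port. The \emph{weight} of a schedule $\sigma$ in slot $t$ is $\ip{\sigma}{Q(t)}$. Note that $\sigma(t)$ and $s(t)$ have the same weight.

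Both of our policies choose a heaviest member of a candidate set $\cC(t)$.
\begin{itemize}
\item Under \emph{MaxWeight}, $\cC(t)$ is the set of all schedules.
\item Under \emph{randomized longest-queue-first}, written $\RLQF(\pi,d)$, the set $\cC(t)$ consists of $d$ fresh independent samples from a distribution $\pi$ on schedules.
\end{itemize}
Unless we specify a rule, ties may be broken in any way, using the past and any additional randomness. The policy $\RLQF(\pi,1)$ does not look at the queues, and we call it \emph{blind}. If there is only one output and $\pi$ picks a uniformly random buffer, then $\RLQF(\pi,d)$ is a slotted version of the algorithm in \cite{DS}.

With $|Q|=\sum_eQ_e$, we measure performance by
\[
L_-=\liminf_{T\to\infty}\frac1T\sum_{t<T}\E|Q(t)|,\qquad
L_+=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E|Q(t)|.
\]
When $Q$ is a positive recurrent Markov chain, both equal the steady-state mean of $|Q|$.

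For a vector $x$ and a set $C$ of buffers, we write $x_C=\sum_{e\in C}x_e$. For a process $X$, we write $\Delta X(t)=X(t+1)-X(t)$. We often omit the argument $t$.

\section{Scaling theorems}\label{sec:results}

We first describe the system behind the main result. Throughout the paper,
\[
\theta=10^{-5},\qquad \beta_1=0.4,\qquad \beta_2=0.45.
\]

\begin{definition}\label{def:system}
For $m\ge2$, the \emph{two-chain system} is the following switch with $n=3m+1$.
\begin{enumerate}
\item[(1)] \emph{Ports.} There are \emph{core inputs} $y_1,\dots,y_m$ and \emph{core outputs} $x_1,\dots,x_m$. There are two \emph{hubs}, an input $h_1$ and an output $h_2$. For $k=1,2$, \emph{chain} $k$ is a path $h_k,v_{k,1},\dots,v_{k,2m}$ through new ports that alternates between inputs and outputs.
\item[(2)] \emph{Buffers.} There are eight classes. Number the $2m$ edges of chain $k$ starting from the hub. The odd edges form $\sO_k$ and the even edges form $\sE_k$. The four \emph{core classes} are
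\[
\sH_1=\{(h_1,x_i)\},\quad \sH_2=\{(y_i,h_2)\},\quad
\sD=\{(y_i,x_i)\},\quad \sF=\{(y_i,x_j):i\ne j\}.
\]
\item[(3)] \emph{Schedules.} The \emph{plain} schedule of type $b\in\{0,1\}^2$ and index $i$ is built as follows. If $b_k=0$, it contains $\sO_k$. If $b_k=1$, it contains $\sE_k$ and the edge of $\sH_k$ with index $i$. It contains all of $\sD$, except that $(y_i,x_i)$ is left out when $b\ne(0,0)$. The \emph{crossed} schedule with indices $i\ne j$ consists of $\sO_1$, $\sO_2$, the edges $(y_i,x_j)$ and $(y_j,x_i)$, and the $m-2$ edges of $\sD$ with other indices.
\item[(4)] \emph{Sampling distribution.} The distribution $\pi$ picks indices uniformly, and picks the kind of schedule with the probabilities
\[
\begin{array}{c|c|c|c|c}
(1,1)&(1,0)&(0,1)&(0,0)&\text{crossed}\\ \hline
0.4-\theta&\theta&0.05+\theta&0.3-\theta&0.25
\end{array}
\]
\item[(5)] \emph{Rates.} Let $\mu_e$ be the probability that a sample from $\pi$ contains $e$. A buffer $e$ in class $C$ has arrival rate $\lambda_e=\mu_e-\theta/|C|$.
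\end{enumerate}
\end{definition}

Schematically, the classes are arranged as
\[
\cdots\link{\sE_1}v_{1,1}\link{\sO_1}h_1\link{\sH_1}\{x_i\}\link{\sD,\,\sF}\{y_i\}
\link{\sH_2}h_2\link{\sO_2}v_{2,1}\link{\sE_2}\cdots
\]
The rates are constant within each class, and the totals are
\[
\begin{array}{c|c|c|c|c|c}
C&\sE_k&\sO_k&\sH_k&\sD&\sF\\ \hline
|C|&m&m&m&m&m(m-1)\\
\lambda_C&\beta_km-\theta&(1-\beta_k)m-\theta&\beta_k-\theta&m-0.95-2\theta&0.5-\theta
\end{array}
\]
It follows that the ports have the loads
\begin{equation}\label{eq:loads}
\begin{array}{c|c|c|c|c}
h_k&v_{k,j},\ j<2m&v_{k,2m}&y_i&x_i\\ \hline
1-\theta-\theta/m&1-2\theta/m&\beta_k-\theta/m&1-4\theta/m&1-(0.05+4\theta)/m
\end{array}
\end{equation}
The load of the system is $\rho=1-2\theta/m$, so $n/(1-\rho)$ is of order $m^2$.

The next proposition collects bounds that follow from standard arguments. Part (a) is the classical Lyapunov bound.

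\begin{proposition}\label{prop:upper}
\leavevmode
\begin{enumerate}
\item[(a)] In any $n\times n$ switch with load $\rho<1$, MaxWeight satisfies $L_+\le n^2/(1-\rho)$.
\item[(b)] In the two-chain system, MaxWeight and $\RLQF(\pi,d)$, for any $d\ge1$, satisfy $L_+\le m^2(m+3)/\theta$.
\item[(c)] In the two-chain system, the blind policy $\RLQF(\pi,1)$ satisfies $L_+\le 3m^2/\theta$, and every policy satisfies $L_-\ge m^2/(10\theta)$.
\end{enumerate}
\end{proposition}

Our first theorem shows that the cubic order in part (b) is attained.

\begin{theorem}[Two-chain system]\label{thm:block}
Let $m\ge10^9$. Operate the two-chain system under MaxWeight, or under $\RLQF(\pi,d)$ with $d\ge2\cdot10^6$, with any tie-breaking rule. Then
\[
L_-\ \ge\ 10^{-7}\,m^2(m-1).
\]
\end{theorem}

Placing copies of this system side by side gives the main result.

\begin{theorem}[MaxWeight]\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge1$ and $\rho\in[1/2,1)$, and put $r=\min\{n,(1-\rho)^{-1}\}$. Then there are arrival rates of load $\rho$ for the $n\times n$ switch such that
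\begin{enumerate}
\item[(a)] MaxWeight, with any tie-breaking rule, satisfies $L_-\ge c\,nr^2$;
\item[(b)] some blind policy satisfies $L_+\le C\,nr$.
\end{enumerate}
In particular, at $\rho=1-1/n$ the worst-case mean total queue length under MaxWeight lies between $cn^3$ and $n^3$.
\end{theorem}

Theorem~\ref{thm:main} is only linear in $n$ when $\rho$ is fixed. In that regime the Lyapunov bound is again tight, provided that we may choose how ties are broken.

\begin{theorem}[Fixed load]\label{thm:fixed}
There is an absolute constant $c>0$ with the following property. For every $n\ge30$ and $\rho\in[0.9999,1)$, there are arrival rates of load $\rho$ and a tie-breaking rule under which MaxWeight satisfies $L_-\ge cn^2$. The rule uses only the current queue lengths and one fair coin toss per slot.
\end{theorem}

Thus a subquadratic bound at fixed load, if one holds for some version of MaxWeight, must depend on its tie-breaking rule. Two limiting cases are not settled by our results.

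\begin{question}
For fixed $\rho$ and uniformly random tie-breaking, is the worst-case mean total queue length under MaxWeight nearly linear in $n$? If instead $\rho\to1$ first, with arbitrary rates that may depend on $\rho$, is it $O(n/(1-\rho))$ up to logarithmic factors?
\end{question}

\section{Mechanism and consequences}\label{sec:discussion}

This section is informal, and the proofs do not rely on it.

\subsection{Why the queues build up}

The ports along a chain are idle so rarely that in most slots none of them is idle. In such a slot, chain $k$ serves all of $\sE_k$ or all of $\sO_k$, according to whether its hub serves the core or not. The choice depends on the difference $Q_{\sE_k}-Q_{\sO_k}$. In one slot this difference falls by about $2m(1-\beta_k)$ if $\sE_k$ is served and rises by about $2m\beta_k$ otherwise, with noise of order only $\sqrt m$. The chain therefore acts as a clock. It releases its hub to the core at evenly spaced times with frequency $\beta_k$, and it takes weight of order $m$ to overrule it.

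The core inputs are also nearly saturated. If $h_1$ takes a core output while $h_2$ takes no core input, then one core input is idle. The core can afford this only rarely, so almost every tick of the first clock must coincide with a tick of the second. Evenly spaced sequences with frequencies $0.4$ and $0.45$ cannot be nested in this way. The queues in $\sD$ therefore grow until they can overrule the clocks, which requires length of order $m$.

Finally, a buffer in $\sF$ is served only at the expense of buffers in $\sD$, so it must become about as long. There are $m(m-1)$ such buffers. Together they receive less than one packet per slot, yet they hold order $m^3$ packets.

\subsection{Performance vs.\ complexity}

A decision of $\RLQF(\pi,d)$ takes $O(dn)$ operations. For the two-chain system, Proposition~\ref{prop:upper} and Theorem~\ref{thm:block} give the following orders. Mean delays follow from Little's law.
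\[
\begin{array}{l|c|c}
\text{policy}&\text{mean total queue length}&\text{mean delay}\\ \hline
\text{optimal}&\Theta(n^2)&\Theta(n)\\
\RLQF(\pi,1)&\Theta(n^2)&\Theta(n)\\
\RLQF(\pi,d),\ d\ge2\cdot10^6&\Theta(n^3)&\Theta(n^2)\\
\text{MaxWeight}&\Theta(n^3)&\Theta(n^2)
\end{array}
\]
The second and third policies have the same knowledge of the traffic, namely $\pi$. In every state the third one serves at least as much weight in expectation, and it is worse by a factor of order $n$. So the monotone trade-off found in \cite{DS} does not extend to switches, and closeness to MaxWeight does not by itself guarantee a good order of delay.

We have made no attempt to optimize the constants. The theorems concern orders of growth under nonuniform traffic, and they give no useful numbers for switches of practical size.

\section{Proofs of the scaling theorems}\label{sec:proofs}

\subsection*{Starting point for the proofs}

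We work with long-run averages, so that tie-breaking may depend on the whole past. Once $L_+<\infty$ is known, Lemma~\ref{lemma:average} provides a sequence of horizons $T_j\to\infty$ along which
\[
\aE X=\lim_{j\to\infty}\frac1{T_j}\sum_{t<T_j}\E X(t)
\]
exists for each of the finitely many processes $X$ used below, and $\aE|Q|=L_-$. We write $\aP$ for the average of an indicator. We repeatedly use that
\begin{equation}\label{eq:drift}
\aE\,\Delta V\ge0\quad\text{if $V\ge0$ and $V(0)=0$},
\end{equation}
with equality if $V$ is bounded. In all our systems Lemma~\ref{lemma:quadratic} applies and gives
\begin{equation}\label{eq:rates}
\aE s_e=\lambda_e,\qquad \aE(A_e-s_e)^2=2\lambda_e(1-\lambda_e).
\end{equation}

Section~\ref{sec:upper} proves Proposition~\ref{prop:upper}. The proof of Theorem~\ref{thm:block} then has three steps.
\begin{enumerate}
\item[1.] The policy behaves almost as if each core queue were equal to the average of its class (Section~\ref{sec:averaging}).
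\item[2.] If the queues in $\sF$ are short on average, then the two clocks force the queues in $\sD$ to be long most of the time (Section~\ref{sec:chains}).
\item[3.] In that case $\sF$ is not served at its arrival rate, which is a contradiction (Section~\ref{sec:core}).
\end{enumerate}
Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed} and is independent of these steps.

\subsection{Upper bounds}\label{sec:upper}

In the two-chain system, $\lambda_e(1-\lambda_e)\le\min\{\lambda_e,1-\lambda_e,1/4\}$ gives
\begin{equation}\label{eq:variance}
\sum_{e\text{ in the core}}\lambda_e(1-\lambda_e)\le\lambda_{\sH_1}+\lambda_{\sH_2}+\lambda_{\sF}+(m-\lambda_{\sD})\le3,
\qquad \sum_e\lambda_e(1-\lambda_e)\le m+3.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For (a), let $\nu_e=\lambda_e+(1-\rho)/n$. This matrix has row and column sums at most one, so it is a convex combination of schedules. Hence $\ip{s}{Q}\ge\ip{\nu}{Q}$, and Lemma~\ref{lemma:quadratic} yields $(1-\rho)L_+/n\le\sum_e\lambda_e\le n$.

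For (b), each of the policies satisfies $\E[\ip{s}{Q}\mid\cF_t]\ge\ip{\mu}{Q}$. Since $\mu_e-\lambda_e\ge\theta/m^2$, Lemma~\ref{lemma:quadratic} and \eqref{eq:variance} yield $\theta L_+/m^2\le m+3$.

For (c), the blind policy satisfies $\E[s_eQ_e\mid\cF_t]=\mu_eQ_e$. Applying Lemma~\ref{lemma:quadratic} to each buffer separately, we get
\[
L_+\le\frac1\theta\sum_C|C|\sum_{e\in C}\lambda_e(1-\lambda_e)
\le\frac{m(m+3)+m^2/2}{\theta}\le\frac{3m^2}{\theta}.
\]
For the lower bound, consider the $m$ ports $v_{1,1},v_{1,3},\dots,v_{1,2m-1}$, which have no buffers in common. Under any policy, the number of packets at such a port is at least the solution of $W(t+1)=(W(t)-1)^++A'(t)+A''(t)$ with $W(0)=0$. Here $A'$ and $A''$ are its two arrival streams, with rates $\lambda'=0.4-\theta/m$ and $\lambda''=0.6-\theta/m$. The stationary mean of this single-server queue is
\[
\lambda'+\lambda''+\frac{\lambda'\lambda''}{1-\lambda'-\lambda''}\ \ge\ \frac{m}{10\theta}.\qedhere
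\]
\end{proof}

\subsection{Lower bound: averaging over the core}\label{sec:averaging}

In this section and the next two, we assume the hypotheses of Theorem~\ref{thm:block}. Define
\[
D=\frac{Q_{\sD}}{m},\qquad F=\frac{Q_{\sF}}{m(m-1)},\qquad
f=s_{\sF},\qquad a_k=s_{\sH_k}\in\{0,1\}.
\]
Thus $D$ and $F$ are average queue lengths, $f$ is the number of packets served from $\sF$, and $a_k$ indicates that hub $k$ serves the core.

Let $P$ be the orthogonal projection that replaces each coordinate in a core class by the average over that class and leaves the chain coordinates unchanged. Put $\bar Q=PQ$, and define
\[
R(t)=\max_{\sigma\in\cC(t)}\ip{\sigma}{\bar Q(t)}-\ip{s(t)}{\bar Q(t)},
\qquad U=R+fF.
\]
We have $R\ge0$, because $s(t)$ is contained in a candidate. The point of the next lemma is that $R$ has bounded mean, although the weights that matter are of order $m$.

\begin{lemma}\label{lemma:regret}
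We have $\aE R\le3$ and $\aE U\le4+\frac12\aE F$.
\end{lemma}

\begin{proof}
The function $\Phi(q)=\E\max_{\sigma\in\cC(t)}\ip{\sigma}{q}$ is convex. It is unchanged when one permutation of $\{1,\dots,m\}$ is applied to the indices of both the $x_i$ and the $y_i$, since the law of $\cC(t)$ is invariant under this relabeling. The relabelings act transitively on each core class, so $Pq$ is the average of the relabeled copies of $q$. Hence $\Phi(Pq)\le\Phi(q)$. Because $\Phi(Q)=\E[\ip{s}{Q}\mid\cF_t]$, we obtain
\[
\E[R\mid\cF_t]=\Phi(\bar Q)-\E[\ip{s}{\bar Q}\mid\cF_t]
\le\E[\ip{s}{Q-\bar Q}\mid\cF_t].
\]
Now let $V=\|Q-\bar Q\|^2$, so that
\[
\Delta V=2\ip{Q-\bar Q}{A-s}+\|(I-P)(A-s)\|^2.
\]
The rates are constant on classes, so $\ip{Q-\bar Q}{\lambda}=0$. The last term is at most the sum of $(A_e-s_e)^2$ over the core. Then \eqref{eq:drift}, \eqref{eq:rates} and \eqref{eq:variance} give $\aE\ip{s}{Q-\bar Q}\le3$, and so $\aE R\le3$.

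Next apply \eqref{eq:drift} to $V=Q_{\sF}^2$. By the Cauchy--Schwarz inequality and \eqref{eq:rates},
\[
\aE[fQ_{\sF}]\le\lambda_{\sF}\,\aE Q_{\sF}+\tfrac12\aE(A_{\sF}-f)^2
\le\lambda_{\sF}\,\aE Q_{\sF}+|\sF|\,\lambda_{\sF}.
\]
Dividing by $|\sF|$ and using $\lambda_{\sF}\le1/2$ gives $\aE[fF]\le\frac12\aE F+\frac12$.
\end{proof}

\subsection{Lower bound: dynamics of the chains}\label{sec:chains}

Let $\delta=0.01$. Since $\delta\theta=10^{-7}$ and $|Q|\ge m(m-1)F$, Theorem~\ref{thm:block} follows if we show that $\aE F>\delta\theta m$. We therefore assume, in order to reach a contradiction, that
\begin{equation}\label{eq:hypothesis}
\aE F\le\delta\theta m.
\end{equation}
Since $\delta\theta m\ge100$, Lemma~\ref{lemma:regret} then gives
\begin{equation}\label{eq:U}
\aE U\le\delta\theta m.
\end{equation}

Call the hubs, the ports $v_{k,j}$ with $j<2m$, and the core inputs \emph{tight}. Call a slot \emph{good} if the following four conditions hold, and \emph{bad} otherwise.
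\begin{enumerate}
\item[(G1)] A packet is served at every tight port.
\item[(G2)] The set $\cC(t)$ contains a plain schedule of each of the four types.
\item[(G3)] $U\le\delta m$.
\item[(G4)] $|A_{\sE_k}-A_{\sO_k}-(2\beta_k-1)m|\le\delta m$ for $k=1,2$.
\end{enumerate}
By \eqref{eq:rates} and \eqref{eq:loads}, the mean number of tight ports at which no packet is served is
\[
2(\theta+\theta/m)+2(2m-1)\,2\theta/m+4\theta\le14\theta.
\]
Condition (G2) always holds under MaxWeight. Under $\RLQF(\pi,d)$ it fails with probability at most $4(1-\theta)^d\le\theta$. By \eqref{eq:U} and Markov's inequality, (G3) fails with average probability at most $\theta$. The variable in (G4) is centered and has variance at most $m/2$, so (G4) fails with probability at most $1/(\delta^2m)\le\theta$. Therefore
\begin{equation}\label{eq:bad}
p:=\aP(\text{bad})\le17\theta.
\end{equation}

The state of clock $k$ is
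\[
\phi_k=\frac1{2m}\Big(Q_{\sE_k}-Q_{\sO_k}+\frac{Q_{\sH_k}}{m}\Big).
\]
A queue changes by at most one in a slot. Hence, in every slot,
\begin{equation}\label{eq:steps}
|\Delta\phi_k|\le1+\frac1{2m},\qquad |\Delta D|\le1.
\end{equation}
In good slots much more is true.

\begin{lemma}\label{lemma:good}
In a good slot we have $a_1\le a_2$ and $fD\le U$. Moreover, for $k=1,2$,
\begin{equation}\label{eq:clock}
(1-2a_k)\,\phi_k\le\frac{D}{2m}+\frac\delta2,
\qquad |\Delta\phi_k-\beta_k+a_k|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
If $a_k=1$, the first edge of chain $k$ is not served. By (G1), the second is served, so the third is not, and so on. Thus the served edges of the chain are exactly $\sE_k$. If $a_k=0$, then (G1) at the hub shows that the first edge is served, and in the same way the served edges are exactly $\sO_k$. It follows that $s_{\sE_k}-s_{\sO_k}=(2a_k-1)m$. Using (G4) and $|\Delta Q_{\sH_k}|\le m$, we get
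\[
2m\,|\Delta\phi_k-\beta_k+a_k|\le\delta m+1,
\]
which implies the second inequality in \eqref{eq:clock}.

Counting served core inputs and core outputs gives $s_{\sD}+f+a_2=m$ and $s_{\sD}+f+a_1\le m$. Hence $a_1\le a_2$, and
\[
\ip{s}{\bar Q}=Q_{\sO_1}+Q_{\sO_2}+2m(a_1\phi_1+a_2\phi_2)+(m-a_2-f)D+fF.
\]
A plain schedule $\sigma$ of type $b$ has
\[
\ip{\sigma}{\bar Q}=Q_{\sO_1}+Q_{\sO_2}+2m(b_1\phi_1+b_2\phi_2)+(m-\max\{b_1,b_2\})D.
\]
By (G2) the difference is at most $R$. So, for every $b\in\{0,1\}^2$,
\[
2m\sum_{k=1}^2(b_k-a_k)\phi_k+\big(f+a_2-\max\{b_1,b_2\}\big)D\le U.
\]
Taking $b=(a_1,a_2)$ gives $fD\le U$. Changing only the $k$th coordinate gives $2m(1-2a_k)\phi_k\le D+U$, and (G3) completes the proof.
\end{proof}

The next lemma is deterministic. It says that the two clocks cannot stay nested unless they are overruled.

\begin{lemma}\label{lemma:clocks}
Let $K=500$. For $k=1,2$ and $0\le t<K$, let $\phi_k(t)\in\mathbb R$ and $a_k(t)\in\{0,1\}$. Suppose that $|\phi_k(0)|\le3$, that $(1-2a_k(t))\phi_k(t)\le\delta$ for $t<K$, and that $|\Delta\phi_k(t)-\beta_k+a_k(t)|\le\delta$ for $t<K-1$. Then $a_1(t)>a_2(t)$ for some $t<K$.
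\end{lemma}

\begin{proof}
When $a_k=1$, we have $\phi_k\ge-\delta$, and $\phi_k$ falls by an amount in $[0.54,0.61]$. When $a_k=0$, we have $\phi_k\le\delta$, and $\phi_k$ rises by an amount in $[0.39,0.46]$. Hence $|\phi_k|\le3$ throughout. Also, both values occur among $a_k(0),\dots,a_k(9)$, because $9\cdot0.39>3+\delta$.

The sequence $a_2$ does not contain the pattern $0,1,1$. Indeed, at its last position we would have $\phi_2\le\delta+0.46-0.54<-\delta$. Similarly, $a_1$ does not contain $1,0,0,0$, since at its last position $\phi_1\ge-\delta-0.61+2\cdot0.39>\delta$. Every run that reaches time $10$ or later is preceded by the opposite symbol. So, from time $10$ on, $a_2$ has no two consecutive ones and $a_1$ has no three consecutive zeros.

Suppose that $a_1\le a_2$ at all times, and let $11\le t\le K-2$. If $a_2(t)=1$, then $a_2(t\pm1)=0$. This gives $a_1(t\pm1)=0$, and therefore $a_1(t)=1$. Thus $a_1(t)=a_2(t)$ for all $488$ such times $t$. At each of them $\phi_2-\phi_1$ rises by at least $\beta_2-\beta_1-2\delta=0.03$. The total rise exceeds $14$, which contradicts $|\phi_2-\phi_1|\le6$.
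\end{proof}

\begin{proposition}\label{prop:D}
Under \eqref{eq:hypothesis}, we have $\aP(D\le\delta m-K)\le0.09$.
\end{proposition}

\begin{proof}
We first show that the clocks are rarely out of range. Fix $k$, and let
\[
\psi=|\phi_k|-\frac{D}{2m},\qquad \Psi_k=(\psi-1)^+.
\]
By \eqref{eq:steps}, $\Delta\Psi_k\le2$ in every slot. Now let slot $t$ be good, so that $|\Delta\phi_k|\le0.61$. If $\psi(t)\le\delta$, then $\psi(t+1)\le\delta+0.61+1/(2m)\le1$. If $\psi(t)>\delta$, then by \eqref{eq:clock} we have $a_k=1$ when $\phi_k>0$ and $a_k=0$ when $\phi_k<0$. So $\phi_k$ takes a step toward the origin of size between $0.39$ and $0.61$, and
\[
|\phi_k(t+1)|\le\max\{|\phi_k(t)|-0.39,\ 0.61\}.
\]
In both cases $\Psi_k(t+1)\le(\Psi_k(t)-1/3)^+$. Therefore
\[
\Delta\Psi_k\le-\tfrac13\ind\{\text{good},\ \Psi_k\ge1\}+2\cdot\ind\{\text{bad}\},
\]
and \eqref{eq:drift} gives $\aP(\text{good},\ \Psi_k\ge1)\le6p$.

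Suppose now that $D(t)\le\delta m-K$, that the slots $t,\dots,t+K-1$ are all good, and that $\Psi_1(t)<1$ and $\Psi_2(t)<1$. Then $|\phi_k(t)|\le3$, and $D\le\delta m$ in all of these slots. By \eqref{eq:clock}, the hypotheses of Lemma~\ref{lemma:clocks} hold on this window. So $a_1>a_2$ in one of its slots, which contradicts Lemma~\ref{lemma:good}. A union bound and \eqref{eq:bad} now give
\[
\aP(D\le\delta m-K)\le Kp+12p\le512\cdot17\,\theta\le0.09.\qedhere
\]
\end{proof}

\subsection{Lower bound: dynamics of the core}\label{sec:core}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We continue to assume \eqref{eq:hypothesis}. Let $\ell=\delta m/2$. We bound the service rate of $\sF$ separately on $\{D\le\ell\}$ and on $\{D>\ell\}$.

\emph{Service while $D\le\ell$.} Write $\Delta Q_{\sD}=u-\zeta$, where $u=m-s_{\sD}$ and $\zeta=m-A_{\sD}$. Then $f\le u\le m$ and $0\le\zeta\le m$. Moreover, $\zeta$ is independent of $D$ and has mean $0.95+2\theta\le1$. Consider the bounded process $V=\min\{Q_{\sD},m(\ell+1)\}$. If $D\le\ell$, then $\Delta V=u-\zeta$. If $D\ge\ell+2$, then $\Delta V=0$. In all cases $\Delta V\ge-\zeta$. Hence
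\[
\Delta V\ge f\,\ind\{D\le\ell\}-\zeta\,\ind\{D<\ell+2\}.
\]
Since $\aE\Delta V=0$ and $\ell+2\le\delta m-K$, Proposition~\ref{prop:D} gives
\begin{equation}\label{eq:low}
\aE[f\,\ind\{D\le\ell\}]\le\aP(D<\ell+2)\le0.09.
\end{equation}

\emph{Service while $D>\ell$.} We claim that in every slot
\begin{equation}\label{eq:high}
f\,\ind\{D>\ell\}\le U/\ell+2\cdot\ind\{\text{bad}\}.
\end{equation}
In good slots this follows from Lemma~\ref{lemma:good}. Under $\RLQF(\pi,d)$ we always have $f\le2$, which covers the bad slots. Under MaxWeight, $fD\le U$ holds in every slot, for the following reason. Keep the chain edges of $s$, and replace its core edges by those of a plain schedule of type $(a_1,a_2)$. The result is a matching. It has as many edges in each $\sH_k$ as $s$ has, no edges in $\sF$, and $m-\max\{a_1,a_2\}\ge s_{\sD}+f$ edges in $\sD$. Hence $R\ge fD-fF$, and the claim is proved.

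Combining \eqref{eq:low} and \eqref{eq:high} with \eqref{eq:U} and \eqref{eq:bad}, we obtain
\[
\aE f\le0.09+2\theta+34\theta<0.1.
\]
But $\aE f=\lambda_{\sF}=0.5-\theta$ by \eqref{eq:rates}. So \eqref{eq:hypothesis} is false, and
\[
L_-=\aE|Q|\ge m(m-1)\,\aE F\ge10^{-7}m^2(m-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
m=\min\Big\{\Big\lfloor\frac{n-2}{3}\Big\rfloor,\ \Big\lfloor\frac{2\theta}{1-\rho}\Big\rfloor\Big\}.
\]
If $m<10^9$, then $r$ is bounded by an absolute constant. Give rate $\rho$ to each edge of one perfect matching. Every policy has $L_-\ge\rho n\ge n/2$, because the arrivals of the previous slot are still present. The blind policy that always uses this matching has $L_+=\rho n$. Both claims follow.

If $m\ge10^9$, then $\theta r\le m\le r$, and the two-chain system has load $1-2\theta/m\le\rho$. Place $J=\lfloor(n-1)/(3m+1)\rfloor$ copies of it on disjoint sets of ports, and note that $n/(8m)\le J\le n/(3m)$. Add one buffer of rate $\rho$ on an unused input and output, so that the load is exactly $\rho$. All other rates are zero.

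Under MaxWeight, the packets served in each copy form a heaviest matching of that copy. The other copies can affect only how its ties are broken, and their arrivals are independent of its own. So Theorem~\ref{thm:block} applies to each copy, and
\[
L_-\ge J\cdot10^{-7}m^2(m-1)\ge c\,nr^2.
\]
For (b), sample from $\pi$ in each copy and always serve the additional buffer. Proposition~\ref{prop:upper}(c) gives $L_+\le3Jm^2/\theta+1\le C\,nr$.
\end{proof}

\subsection{Lower bound: fixed load}\label{sec:fixed}

Here we use many small paths in place of two long ones. The coin makes their demands for ports rise and fall together.

\paragraph{The system.}
Let $m=\lfloor(n-1)/29\rfloor$ and $\varepsilon=1/8000$. Take $10m$ inputs $y_i$ and $9m$ outputs. Each of the $90m^2$ buffers between them has rate $(1-\varepsilon)/(10m)$, and we call these buffers \emph{dense}. Attach to each $y_i$ a \emph{branch}, which is a path on new ports with edges
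\[
e_1=(y_i,w_i),\qquad e_2=(z_i,w_i),\qquad e_3=(z_i,w_i'),
\]
each of rate $0.1$. This uses $20m$ inputs and $29m$ outputs, and the largest load is $1-0.9\varepsilon\le0.9999$. One isolated buffer of rate $\rho$ makes the load exactly $\rho$ and plays no further role. By Proposition~\ref{prop:upper}(a), $L_+<\infty$.

\paragraph{The tie-breaking rule.}
In slot $t$, toss a fair coin $\xi(t)\in\{-1,1\}$. Consider the heaviest matchings that use only nonempty buffers. Among them, first minimize the number of dense edges. Next minimize the number of edges of type $e_1$. Then maximize $\xi(t)$ times the number of edges of type $e_2$. Break any remaining tie by a fixed order.

\medskip
For a branch with queue lengths $q_1,q_2,q_3$, the gain from using the port $y_i$ is
\[
\Gamma=q_1+q_3-\max\{q_2,q_3\}=q_1-(q_2-q_3)^+.
\]
Define the \emph{free rule} for a branch as follows. If $\Gamma\ge1$, serve $e_1$, and also serve $e_3$ if it is nonempty. If $\Gamma\le0$, serve the longer of $e_2$ and $e_3$, unless both are empty. In a tie, serve $e_2$ if $\xi=1$ and $e_3$ if $\xi=-1$. Call a branch \emph{blocked} in a slot if its port $y_i$ serves a dense queue of length at least two.

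\begin{lemma}\label{lemma:free}
A branch that is not blocked follows the free rule.
\end{lemma}

\begin{proof}
Suppose that $e_1$ is served and $\Gamma\le0$. Serving only the longer of $e_2$ and $e_3$ on this branch, or nothing if both are empty, loses no weight. It keeps the number of dense edges and uses one fewer edge of type $e_1$. This contradicts the rule.

Suppose that $e_1$ is not served and $\Gamma\ge1$. Since the branch is not blocked, $y_i$ is idle or serves a dense queue of length one. Drop that dense edge, if there is one, and let the branch follow the free rule. Either the weight increases, or it stays the same and one fewer dense edge is used. This is again a contradiction.

So $e_1$ is served exactly when $\Gamma\ge1$. The choice between $e_2$ and $e_3$ affects no other branch, and it is determined by the weights and the coin as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
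Let $B(t)$ be the number of blocked branches, and let $N(t)$ be the number of branches whose edge $e_1$ is served. We show that $\aE B$ is of order $m$, and then that this forces a positive fraction of the dense buffers to be nonempty.

\emph{Step 1: $N$ has small fluctuations.} The number of dense packets served in a slot is at most $\min\{9m,10m-N\}=9m-(N-m)^+$. By \eqref{eq:rates}, its mean is $9m(1-\varepsilon)$, and $\aE N=m$. Therefore
\begin{equation}\label{eq:quiet}
\aE|N-m|=2\,\aE(N-m)^+\le18\varepsilon m=0.00225\,m.
\end{equation}

\emph{Step 2: the free rule creates large fluctuations.} Let $N^\circ(t+1)$ count the branches that would have $\Gamma\ge1$ at time $t+1$ if they followed the free rule in slot $t$, with the same arrivals. By Lemma~\ref{lemma:free},
\begin{equation}\label{eq:compare}
|N^\circ(t+1)-N(t+1)|\le B(t)+B(t+1).
\end{equation}
The free rule depends on the coin only when $q_1=0$ and $q_2=q_3\ge1$. Let $Y(t)$ be the number of branches in such a state. For such a branch, $\xi=1$ leaves $q_2-q_3=-1$ after service. The next value of $\Gamma$ is then positive exactly when $e_1$ receives a packet, which has probability $0.1$. On the other hand, $\xi=-1$ leaves $q_2-q_3=1$. The next value of $\Gamma$ is then positive exactly when the arrivals to $(e_1,e_2,e_3)$ are $(1,0,1)$, which has probability $0.009$. Hence
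\[
\E[\xi(t)N^\circ(t+1)\mid\cF_t]=\tfrac12(0.1-0.009)\,Y(t)=0.0455\,Y(t).
\]
Since $\E\xi(t)=0$, we may subtract $m$ from $N^\circ(t+1)$. Then \eqref{eq:quiet} and \eqref{eq:compare} give
\begin{equation}\label{eq:Y}
0.0455\,\aE Y\le0.00225\,m+2\,\aE B.
\end{equation}
A nonempty branch that is not blocked serves at least one packet, and the branches together serve $3m$ packets per slot on average. So the mean number of empty branches is at least $7m-\aE B$. An empty branch moves to the state $(0,1,1)$ with probability $0.009$, so $\aE Y\ge0.009\,(7m-\aE B)$. Substituting this into \eqref{eq:Y} gives $0.0006\,m\le2.001\,\aE B$, and thus $\aE B\ge m/4000$.

\emph{Step 3: blocking requires many nonempty buffers.} For a dense buffer $e$,
\[
\Delta(Q_e-1)^+\le A_e\,\ind\{Q_e\ge1\}-s_e\,\ind\{Q_e\ge2\}.
\]
By \eqref{eq:drift}, $\aE[s_e\ind\{Q_e\ge2\}]\le\lambda_e\,\aP(Q_e\ge1)\le\aE Q_e/(10m)$. Summing over the dense buffers gives $\aE B\le\aE|Q|/(10m)$. Hence $L_-\ge m^2/400$. Since $m\ge n/58$, the theorem follows.
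\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

This appendix proves the two standard facts on long-run averages that we use.

\begin{lemma}[Quadratic drift]\label{lemma:quadratic}
Let $S$ be a set of buffers, and restrict all vectors to $S$. Suppose that $\nu_e>\lambda_e$ for all $e\in S$, and that $\E[\ip{s(t)}{Q(t)}\mid\cF_t]\ge\ip{\nu}{Q(t)}$ for all $t$. Then, for $e\in S$ and as $T\to\infty$,
\[
\frac1T\sum_{t<T}\E s_e(t)\to\lambda_e,\qquad
\frac1T\sum_{t<T}\E(A_e(t)-s_e(t))^2\to2\lambda_e(1-\lambda_e).
\]
Moreover,
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\ip{\nu-\lambda}{\E Q(t)}\le\sum_{e\in S}\lambda_e(1-\lambda_e).
\]
\end{lemma}

\begin{proof}
Summing $\Delta\|Q\|^2=2\ip{Q}{A-s}+\|A-s\|^2$ over $t<T$ and taking expectations gives
\[
\E\|Q(T)\|^2+2\sum_{t<T}\ip{\nu-\lambda}{\E Q(t)}\le\sum_{t<T}\E\|A(t)-s(t)\|^2\le|S|\,T.
\]
Thus $\E Q_e(T)=O(\sqrt T)$, which gives the first limit. The second follows from $\E(A_e-s_e)^2=\lambda_e+(1-2\lambda_e)\E s_e$. Dividing the display by $2T$ gives the last claim.
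\end{proof}

\begin{lemma}[Long-run averages]\label{lemma:average}
Suppose that $L_+<\infty$, and consider finitely many processes $X$, each bounded in absolute value by a constant times $1+|Q(t)|$. There is a sequence $T_j\to\infty$ along which all the limits $\aE X$ exist and $\aE|Q|=L_-$. The average of a bounded process is unchanged by a fixed time shift. If $\Delta V$ is one of the processes, then \eqref{eq:drift} holds, with equality when $V$ is bounded.
\end{lemma}

\begin{proof}
Choose a sequence along which $L_-$ is attained. The averages in question are bounded, so they all converge along a subsequence. A fixed time shift changes the sum of a bounded process by $O(1)$. Finally, $T^{-1}\sum_{t<T}\E\Delta V(t)=\E V(T)/T$, which is nonnegative and tends to zero if $V$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~Alanyali and M.~Dashouk. Occupancy distributions of homogeneous queueing systems under opportunistic scheduling. \emph{IEEE Trans. Inform. Theory} 57, 2011.

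\bibitem{AGH} E.~Altman, B.~Gaujal and A.~Hordijk. Balanced sequences and optimal routing. \emph{J. ACM} 47, 2000.

\bibitem{AW} T.~Ameen and W.~Wang. Approaching optimal scaling of queue size for an input-queued switch. arXiv:2610.37521, 2026.

\bibitem{BDW} M.~Bramson, B.~D'Auria and N.~Walton. Stability and instability of the MaxWeight policy. \emph{Math. Oper. Res.} 46, 2021.

\bibitem{DS} A.~B. Dieker and T.~Suk. Randomized longest-queue-first scheduling for large-scale buffered systems. \emph{Adv. Appl. Probab.} 47, 2015. arXiv:1306.5347.

\bibitem{ES} A.~Eryilmaz and R.~Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72, 2012.

\bibitem{JM} P.~R. Jhunjhunwala and S.~T. Maguluri. Low-complexity switch scheduling algorithms: delay optimality in heavy traffic. \emph{IEEE/ACM Trans. Netw.} 30, 2022.

\bibitem{MS} S.~T. Maguluri and R.~Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. \emph{Stoch. Syst.} 6, 2016.

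\bibitem{MMAW} N.~McKeown, A.~Mekkittikul, V.~Anantharam and J.~Walrand. Achieving 100\% throughput in an input-queued switch. \emph{IEEE Trans. Commun.} 47, 1999.

\bibitem{NMC} M.~J. Neely, E.~Modiano and Y.-S. Cheng. Logarithmic delay for $N\times N$ packet switches under the crossbar constraint. \emph{IEEE/ACM Trans. Netw.} 15, 2007.

\bibitem{STZ11} D.~Shah, J.~N. Tsitsiklis and Y.~Zhong. Optimal scaling of average queue sizes in an input-queued switch: an open problem. \emph{Queueing Syst.} 68, 375--384, 2011.

\bibitem{STZ16} D.~Shah, J.~N. Tsitsiklis and Y.~Zhong. On queue-size scaling for input-queued switches. \emph{Stoch. Syst.} 6, 1--25, 2016.

\bibitem{SWZ} D.~Shah, N.~S. Walton and Y.~Zhong. Optimal queue-size scaling in switched networks. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{TE} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control} 37, 1992.

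\bibitem{VBS} P.~van de Ven, S.~Borst and S.~Shneer. Instability of MaxWeight scheduling algorithms. \emph{Proc. IEEE INFOCOM}, 2009.

\bibitem{XZ} J.~Xu and Y.~Zhong. Improved queue-size scaling for input-queued switches via graph factorization. \emph{Adv. Appl. Probab.} 52, 2020. arXiv:1903.00398.

\end{thebibliography}

\end{document}
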